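# The Full Spencer Cohomology and the Odd Filtered Deformations of the $D=11$ Poincaré Superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Spencer cohomology of the $D=11$ Poincaré superalgebra as a Lorentz module, in every form number and every $\mathbb Z$-grading. The proof localizes the complex on the cone of square-zero spinors and applies Kostant's theorem. We deduce that a maximally supersymmetric filtered subdeformation with non-trivial odd first-order class is determined by this class, and that a single quadratic obstruction decides which classes occur. This removes the genericity hypothesis from the no-go theorem of Cremonini, Grassi, Noris, Ravera and Santi. Their nilpotency hypothesis cannot be removed: we construct odd deformations in timelike directions with non-zero flux, gravitino curvature and Riemann curvature.

## 1 Introduction

Supersymmetric backgrounds of eleven-dimensional supergravity can be studied through their Killing superalgebras, which are filtered deformations of graded subalgebras of the Poincaré superalgebra [1, 2, 3]. See [4] for recent applications.

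Let $(V,\eta)$ be an $11$-dimensional Lorentzian vector space, with Clifford relation $v\cdot v=-\eta(v,v)$. Let $S$ be the spinor module, $\langle-,-\rangle$ its symplectic form, and $\kappa$ the Dirac current, defined by $\eta(\kappa(s,s'),v)=\langle s,v\cdot s'\rangle$. The Poincaré superalgebra is
$$\mathfrak p=\mathfrak g\oplus S\oplus V,\qquad \mathfrak g=\mathfrak{so}(V),$$
with summands in degrees $0,-1,-2$. We write $Z$ for the grading element, $\mathfrak{co}(V)=\mathfrak g\oplus\mathbb RZ$ and $\mathfrak m=S\oplus V$. A graded subalgebra is *maximally supersymmetric* if it has the form $\mathfrak h=\mathfrak h_0\oplus\mathfrak m$. The *Spencer group* $H^{d,q}(\mathfrak m,\mathfrak p)$ is the part of $\mathbb Z$-grading $d$ of the Chevalley–Eilenberg group $H^q(\mathfrak m,\mathfrak p)$, and $q$ is called the form number.

The even theory is due to Figueroa-O'Farrill and Santi.

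**Theorem** [1, 2]. *One has $H^{2,2}(\mathfrak m,\mathfrak p)\cong\Lambda^4V$. If a maximally supersymmetric $\mathfrak h$ has a non-trivial filtered deformation over $\mathbb R$, then $\mathfrak h_0$ is the stabilizer in $\mathfrak g$ of a non-zero decomposable $4$-form.*

Cremonini, Grassi, Noris, Ravera and Santi [5] developed the odd theory. A filtered deformation $F$ of $\mathfrak h$ in their sense is a Lie bracket on $\mathfrak h\otimes\Lambda^\bullet W$ of the form
$$\mu=\mu_0+\mu_1+\dots+\mu_4,\qquad \mu_d\in\Lambda^dW\otimes C^{d,2}(\mathfrak h,\mathfrak h).\tag{1.1}$$
Here $\mu_0$ is the bracket of $\mathfrak h$ and $W$ is a finite-dimensional space of odd parameters. The infinitesimal deformation $\mu_1$ is *nilpotent* if its Nijenhuis–Richardson square $[\mu_1,\mu_1]$ vanishes. It is *generic* if the spinors that it determines in $H^{1,2}(\mathfrak m,\mathfrak p)\cong S$ have timelike Dirac current.

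**Theorem** [5]. *One has $H^{1,2}(\mathfrak m,\mathfrak p)\cong S$ and $H^{3,2}(\mathfrak m,\mathfrak p)=0$. If $\mu_1$ is generic and nilpotent, then $F$ is isomorphic to a flat first-order deformation.*

For $q>2$, the paper [5] gives the Euler characteristics of nine isotypic components. It leaves open whether non-flat odd deformations appear in lightlike or non-nilpotent directions.

Our first result gives all the Spencer groups. For the irreducible $\mathfrak g$-module $U=[a_1,\dots,a_5]$, set
$$\lvert U\rvert=a_1+2a_2+2a_3+2a_4+a_5 .$$
With $n$ ranging over the non-negative integers, define
$$\begin{aligned}T_{\mathbf 1}&=\{(0,0,n)\},\\ T_{\mathbf 7}&=\{(0,0,n+1),\,(1,0,n),\,(0,1,n)\},\\ T_{\mathbf{14}}&=\{(1,0,n+1),\,(0,1,n),\,(1,1,n)\},\end{aligned}$$
and put $U_n=[0,0,0,0,n]$, $U'_n=[1,0,0,0,n]$, $U''_n=[0,0,0,1,n]$.

**Theorem 1.1.** *For every $d$, the module $\bigoplus_qH^{d,q}(\mathfrak m,\mathfrak p)$ is multiplicity free. An irreducible module $U$ occurs in $H^{d,q}(\mathfrak m,\mathfrak p)$ exactly in the following cases:*

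1. *Row $\ell=q-d$ of Table 1 has an entry $(k,\mathbf r)_m$ with $a_1=k$, $(a_3,a_4,a_5)\in T_{\mathbf r}$ and $d=\lvert U\rvert+m$. The trivial module at $(d,q)=(2,2)$ is excluded.*
2. *$U=U_n'$ or $U=U_n''$, and $(d,q)=(n+4,n+4)$.*
3. *$U=U_n$ and $(d,q)=(n+6,n+5)$.*

| $\ell$ | Entries $(k,\mathbf r)_m$ |
|---|---|
| $2$ | $(1,\mathbf 1)_{-3}$ |
| $1$ | $(0,\mathbf 1)_0$ |
| $0$ | $(0,\mathbf{14})_0,\ (1,\mathbf 7)_1,\ (0,\mathbf 1)_2$ |
| $-1$ | $(1,\mathbf{14})_3,\ (3,\mathbf 1)_3,\ (0,\mathbf 7)_4,\ (2,\mathbf 7)_4,\ (1,\mathbf 1)_5$ |
| $-2$ | $(0,\mathbf{14})_6,\ (2,\mathbf 1)_6,\ (1,\mathbf 7)_7,\ (0,\mathbf 1)_8$ |

*Table 1: The families of Spencer classes.*

The groups with $q=3$ control the obstructions to deformations and lead to our second result. Two deformations are *equivalent* if they are related by a degree-preserving $\Lambda^\bullet W$-linear isomorphism that is the identity modulo $W$.

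**Theorem 1.2.** *Let $\mathfrak h$ be any maximally supersymmetric subalgebra of $\mathfrak p$, and let $W$ be arbitrary.*

1. *The map $F\mapsto[\mu_1]$ is a bijection from the equivalence classes of filtered deformations with $[\mu_1]\ne0$ onto the set of non-zero elements*
$$\zeta\in W\otimes H^{1,2}(\mathfrak h,\mathfrak h)\cong W\otimes\operatorname{Hom}_{\mathfrak h_0}(S,\mathfrak{co}(V)/\mathfrak h_0)$$
*that satisfy $[\zeta,\zeta]=0$ in $\Lambda^2W\otimes H^{2,3}(\mathfrak h,\mathfrak h)$.*
2. *If $[\mu_1]\neq0$ and $\mu_1$ is nilpotent, then $F$ is equivalent to the first-order deformation $\mu_0+\mu_1$, whether or not $\mu_1$ is generic.*

The no-go theorem therefore extends to lightlike directions. Without nilpotency it fails. Put $(a,a')=\frac12\operatorname{tr}_V(aa')$ on $\mathfrak g$, define $\omega:\odot^2S\to\mathfrak g$ by $(\omega(s,s'),a)=\langle s,as'\rangle$, and set
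$$\sigma_\theta(s)=\omega(\theta,s)-\tfrac14\langle\theta,s\rangle Z,\qquad \theta,s\in S.\tag{1.2}$$

**Theorem 1.3.** *Let $t_1,\dots,t_n$ be a basis of $W$, and let $\theta^1,\dots,\theta^n\in S$ satisfy $\langle\theta^i,\theta^j\rangle=0$. Then $\sum t_i\otimes\sigma_{\theta^i}$ integrates to a filtered deformation $F_\theta$ of $\mathfrak m$.*

*For $n\geq4$, the $\theta^i$ can be chosen timelike and such that the flux, the gravitino curvature and the Riemann curvature of $F_\theta$ are all non-zero. Such an $F_\theta$ is not isomorphic to any of the deformations in the conclusion of* [5, Theorem 5.1].

The three tensors are the usual superspace ones (Definition 5.1). The bound $n\ge4$ is sharp, since the Riemann curvature has coefficients in $\Lambda^4W$.

Several ingredients come from the pure spinor literature. The orbits of square-zero spinors are known [6, 7]. The cohomology of $\mathfrak m$ with *trivial* coefficients was found, with computer assistance, by Movshev, Schwarz and Xu [8], and its local structure underlies [9]. Spinorial cohomology [10] and local superconformal algebras [11] are closely related approaches to deformations of superspace. The use of $\mathfrak{co}(V)$-valued connections in §5 follows Howe [12].

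In §2 we compute the cohomology of some homogeneous bundles, and in §3 we deduce Theorem 1.1. Theorems 1.2 and 1.3 are proved in §4 and §5. Appendix A contains the branching rules.

## 2 Homogeneous bundles on the cone of square-zero spinors

All irreducible $\mathfrak g$-modules are self-dual and of real type. In §§2–3 we complexify and put $G=\mathrm{Spin}(11,\mathbb C)$. We use the standard weights $\varepsilon_i$ and fundamental weights $\varpi_i$.

### 2.1 The open orbit

Let $h\in\mathfrak g$ be the coroot of $\varepsilon_1+\varepsilon_2$, and denote its eigenspaces by superscripts $(j)$. The spaces $V^{(\pm1)}$ are isotropic planes and $\dim V^{(0)}=7$. Moreover
$$\mathfrak g^{(0)}=\mathbb Ch\oplus\mathfrak{sl}_2\oplus\mathfrak{so}_7,\qquad \mathfrak n:=\mathfrak g^{(1)}\oplus\mathfrak g^{(2)}=(\mathbb C^2\otimes\mathbb C^7)\oplus\mathbb C .$$
We have $S=S^{(1)}\oplus S^{(0)}\oplus S^{(-1)}$. The summand $S^{(1)}$ consists of the spinors annihilated by $V^{(1)}$, and it is the spin module of $\mathfrak{so}_7$.

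Fix $0\neq J\in\mathfrak g^{(-2)}$. Then $b(x,y)=\langle Jx,y\rangle$ is a non-degenerate symmetric $\mathfrak{so}_7$-invariant form on $S^{(1)}$. Fix $Q\in S^{(1)}$ with $b(Q,Q)=1$.

**Lemma 2.1** (cf. [6, 7]). *The cone $\kappa(\lambda,\lambda)=0$ is the disjoint union of the closed $16$-dimensional cone $\Sigma$ of pure spinors and the $23$-dimensional orbit $X=G\cdot Q$. The stabilizer of $Q$ is $K=(SL_2\times G_2)\ltimes\exp\mathfrak n$. The complex $\mathfrak g\to S\to V$ given by $\operatorname{ad}Q$ is exact in the middle, with cokernel $E:=V/\kappa(Q,S)\cong V^{(-1)}$.*

*Proof.* Differentiating the Fierz identity $\bar\lambda\Gamma_{ab}\lambda\;\bar\lambda\Gamma^b\lambda=0$ at a point $\lambda\ne0$ of the cone gives $(\bar\lambda\Gamma_{ab}\lambda)\Gamma^b\lambda=0$. If the $2$-form bilinear is non-zero, $\lambda$ is thus annihilated by an isotropic plane. If it is zero, then $\lambda\otimes\lambda\in\Lambda^5V$, so $\lambda$ is pure and the same holds. Hence $\lambda$ is conjugate to an element of $S^{(1)}$. The $b$-null elements there are pure, and the others are conjugate to $Q$.

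The annihilator of $Q$ in $V$ is exactly $V^{(1)}$. Therefore $K$ lies in the parabolic subgroup preserving $V^{(1)}$, and $\kappa(Q,S)=(V^{(1)})^\perp$. The Levi subgroup acts on $S^{(1)}$ by the spin representation twisted by $\det^{1/2}$, which gives the stated $K$. Exactness follows from $\dim X=55-32=32-9$. ∎

### 2.2 Cohomology of homogeneous bundles

To keep track of the $\mathbb Z$-grading, we adjoin to $G$ the torus generated by $Z$. The stabilizer of $Q$ becomes $\widehat K=\exp(\mathbb C(h+Z))\ltimes K$.

Let $(k,\mathbf r)_m$ be the irreducible $\widehat K$-module $\odot^k\mathbb C^2\otimes\mathbf r$ on which $h+Z$ acts by $m$, where $\mathbf r$ is the irreducible $G_2$-module of that dimension. The same symbol denotes the associated bundle on $X$. For example $E=(1,\mathbf 1)_{-3}$, and $\mathfrak k=\operatorname{Lie}K$ has composition factors
$$(0,\mathbf{14})_0,\quad(2,\mathbf 1)_0,\quad(1,\mathbf 7)_1,\quad(0,\mathbf 1)_2.\tag{2.1}$$

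**Proposition 2.2.** *Let $M=(k,\mathbf r)_m$, with $k\le3$ if $\mathbf r=\mathbf 1$, $k\le2$ if $\mathbf r=\mathbf 7$, and $k\le1$ if $\mathbf r=\mathbf{14}$.*

1. *$H^0(X,M)$ is the multiplicity-free sum of the modules $U$ with $a_1=k$ and $(a_3,a_4,a_5)\in T_{\mathbf r}$, each in $\mathbb Z$-grading $\lvert U\rvert+m$.*
2. *For $1\le i\le5$, $H^i(X,M)$ is the multiplicity-free sum over $n\ge0$ of the modules $U$ in Table 2, each in $\mathbb Z$-grading $\lvert U\rvert+m-i$. It vanishes for the pairs $(k,\mathbf r)$ not listed.*

| $(k,\mathbf r)$ | $i=1$ | $i=2$ | $i=3$ | $i=4$ | $i=5$ |
|---|---|---|---|---|---|
| $(3,\mathbf 1)$ | | | $U_n$ | | |
| $(1,\mathbf 7)$ | $U_n$ | | | | $U_n$ |
| $(2,\mathbf 7)$ | $U'_n$ | $U_n$ | | $U_n$ | $U''_n$ |
| $(1,\mathbf{14})$ | $U_{n+1},\,U''_n$ | | $U_n$ | | $U_n,\,U'_n$ |

*Table 2: Higher cohomology on $X$.*

*Proof.* We use Frobenius reciprocity for derived induction and the Hochschild–Serre sequence of $\exp\mathfrak n\subset\widehat K$ [13, Part I]. They show that the multiplicity of $U$ in $\mathbb Z$-grading $d$ of $H^i(X,M)$ equals the multiplicity of $\odot^k\mathbb C^2\otimes\mathbf r$ in the eigenspace $h=d-m$ of $H^i(\mathfrak n,U)$.

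Let $x=(x_1,\dots,x_5)$ be the highest weight of $U$ plus $\frac12(9,7,5,3,1)$. Thus $x_j-x_{j+1}=a_j+1$ and $2x_5=a_5+1$. By Kostant's theorem [14], $H^i(\mathfrak n,U)$ has one irreducible summand for each signed permutation $y$ of $x$ of length $i$ with $y_1>y_2$ and $y_3>y_4>y_5>0$. This summand has
$$h=y_1+y_2-8,\qquad k=y_1-y_2-1,\qquad \mathfrak{so}_7\text{-labels }[y_3-y_4-1,\ y_4-y_5-1,\ 2y_5-1].$$
By Lemma A.2, it contributes once if its labels lie in $T_{\mathbf r}$, and not otherwise. Taking $y=x$ proves the first claim.

The permutations of length $1$ to $5$ without sign changes are listed below. An asterisk is a positive label whose value does not matter.

| $i$ | $(y_1,y_2)$ | $k$ | $\mathfrak{so}_7$-labels |
|---|---|---|---|
| 1 | $(x_1,x_3)$ | $a_1+a_2+1$ | $[a_2+a_3+1,\,a_4,\,a_5]$ |
| 2 | $(x_1,x_4)$ | $a_1+a_2+a_3+2$ | $[a_2,\,a_3+a_4+1,\,a_5]$ |
| 2 | $(x_2,x_3)$ | $a_2$ | $[a_1+a_2+a_3+2,\,a_4,\,a_5]$ |
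| 3 | $(x_1,x_5)$ | $a_1+a_2+a_3+a_4+3$ | $[a_2,\,a_3,\,\ast]$ |
| 3 | $(x_2,x_4)$ | $a_2+a_3+1$ | $[a_1+a_2+1,\,a_3+a_4+1,\,a_5]$ |
| 4 | $(x_2,x_5)$ | $a_2+a_3+a_4+2$ | $[a_1+a_2+1,\,a_3,\,\ast]$ |
| 4 | $(x_3,x_4)$ | $a_3$ | $[a_1,\,a_2+a_3+a_4+2,\,a_5]$ |
| 5 | $(x_3,x_5)$ | $a_3+a_4+1$ | $[a_1,\,a_2+a_3+1,\,\ast]$ |

The remaining ones do not contribute. Indeed $(x_1,-x_5)$ and $(x_1,-x_4)$ have $k\geq4$, while $(x_2,-x_5)$ has $k\geq3$ and non-zero first label.

Every triple in a set $T_{\mathbf r}$ has its first two entries at most $1$. Imposing this and the bounds on $k$, row by row, gives Table 2. In each surviving case $y_1+y_2-8=\lvert U\rvert-i$. ∎

## 3 Spencer cohomology of the $D=11$ Poincaré superalgebra

### 3.1 Localization of the complex

Write $C^\bullet(\mathfrak m)=\mathbb C[S]\otimes\Lambda^\bullet V^*$, with commuting generators $\lambda^\alpha$ and anticommuting generators $e^a$. Its differential is given by $D_0\lambda=0$ and $D_0e=-\frac12\kappa(\lambda,\lambda)$. The Spencer complex is $C^\bullet(\mathfrak m)\otimes\mathfrak p$, with differential
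$$\partial=D_0+\operatorname{ad}\lambda+\operatorname{ad}e .$$
We regrade both complexes by $\ell=q-d$. They become complexes of free $\mathbb C[S]$-modules of finite rank in degrees $-11\le\ell\le2$. Let $\mathcal K$ and $\mathcal C$, respectively, be the associated complexes of sheaves on $S\setminus\Sigma$.

**Lemma 3.1.** *In degrees $\ell\le3$, the cohomology of each complex equals the hypercohomology on $S\setminus\Sigma$ of the associated complex of sheaves.*

*Proof.* Since $\Sigma$ has codimension $16$, we have $H^0(S\setminus\Sigma,\mathcal O)=\mathbb C[S]$ and $H^i(S\setminus\Sigma,\mathcal O)=0$ for $0<i<15$. In the first hypercohomology spectral sequence, the row $i=0$ is the original complex. All other terms have total degree at least $15-11=4$. ∎

**Lemma 3.2.** *The cohomology sheaves of $\mathcal K$ and $\mathcal C$ are homogeneous vector bundles on $X$. The fibre of $\mathcal H^{-j}(\mathcal K)$ at $Q$ is $\Lambda^jE^*$. The composition factors of $\mathcal H^\ell(\mathcal C)$ are the entries in row $\ell$ of Table 1.*

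*Proof.* Multiplication by each quadric $\kappa^a(\lambda,\lambda)$ is null-homotopic. By Lemma 2.1, near any point of $X$ nine of these quadrics are part of a coordinate system and generate the ideal of $X$. The cohomology sheaves are thus equivariant coherent sheaves on the orbit $X$, that is, homogeneous bundles.

Locally, the other two quadrics are combinations of these nine. After a change of frame, $\mathcal K$ is the Koszul resolution of $\mathcal O_X$ tensored with an exterior algebra on two closed generators. Their values at $Q$ span $E^*\subset V^*$. This proves the claim on $\mathcal K$.

Now filter $\mathcal C$ by $V\subset\mathfrak m\subset\mathfrak p$. The resulting spectral sequence consists of homogeneous bundles and can be computed at $Q$. It starts from $\Lambda^\bullet E^*\otimes\mathfrak p$ with differential $\operatorname{ad}Q$, which leaves $\Lambda^\bullet E^*\otimes(\mathfrak k\oplus E)$ by Lemma 2.1. The last differential
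$$\delta_j:\Lambda^jE^*\otimes\mathfrak k\longrightarrow\Lambda^{j+1}E^*\otimes E$$
is $\Lambda^\bullet E^*$-linear. Up to sign, $\delta_0$ is the action of $\mathfrak k$ on $E$. Indeed this is the contribution of $\operatorname{ad}e$, while the $S$-valued correction needed to lift an element of $\mathfrak k$ contributes only to $V^*\otimes\kappa(Q,S)$.

Hence $\delta_0$ has image $\mathfrak{sl}(E)$, the map $\delta_1$ is onto, and $\delta_2=0$. The fibres of $\mathcal H^2,\dots,\mathcal H^{-2}$ are
$$E,\qquad\mathfrak{gl}(E)/\mathfrak{sl}(E),\qquad\ker\delta_0,\qquad\ker\delta_1,\qquad\Lambda^2E^*\otimes\mathfrak k .$$
Table 1 now follows from (2.1). ∎

### 3.2 Trivial coefficients

By Proposition 2.2, the bundles $\Lambda^jE^*$ have no cohomology in degrees $1$ to $5$. The part of $H^\bullet(\mathfrak m)$ with $\ell=-j$ is therefore $H_j:=H^0(X,\Lambda^jE^*)$. This recovers the result of [8]:
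$$H_0\cong H_2\cong\bigoplus_{a_2,a_5}[0,a_2,0,0,a_5],\qquad H_1\cong\bigoplus_{a_2,a_5}[1,a_2,0,0,a_5],\tag{3.1}$$
where $U\subset H_j$ has $\mathbb Z$-grading $\lvert U\rvert+3j$. In particular, the components of $\kappa$ generate the ideal of polynomials vanishing on $X$.

### 3.3 Proof of Theorem 1.1

By Lemmas 3.1 and 3.2, the Spencer cohomology is computed by a spectral sequence with initial terms $H^i(X,M)$. Here $M$ runs over the entries of Table 1, and an entry in row $\ell$ contributes in total degree $i+\ell$. The Spencer complex ends in degree $2$, so only terms of total degree at most $3$ matter. These have $i\le5$ and are given by Proposition 2.2. All differentials preserve the pair $(U,d)$.

*The modules other than the $U_n$.* The terms with $i=0$ are those of case 1 of the theorem. The only relevant terms with $i>0$ are
$$U'_n\subset H^1(X,(2,\mathbf 7)_4),\qquad U''_n\subset H^1(X,(1,\mathbf{14})_3),$$
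which are those of case 2.

No pair $(U,d)$ appears twice. To see this, note that the only entries of Table 1 sharing both $k$ and $m$ are $(0,\mathbf 1)_0$ and $(0,\mathbf{14})_0$. The extra terms $U'_n$ and $U''_n$ could only coincide with sections of $(1,\mathbf{14})_3$ and $(0,\mathbf 1)_2$, respectively. All three coincidences are excluded by $T_{\mathbf 1}\cap T_{\mathbf{14}}=\emptyset$. Hence all these terms survive.

*The modules $U_n$.* There is exactly one term at each of $d=n+4$ (for $n\geq1$), $d=n+6$ and $d=n+8$. Their total degrees are $-1$, $-1$ and $-2$, and they survive. The second is case 3 of the theorem. All other terms have $d=n$ or $d=n+2$, and those with $d=n$ have total degree at least $1$.

For these two gradings we use instead the spectral sequence of the filtration $V\subset\mathfrak m\subset\mathfrak p$, which starts from $H^\bullet(\mathfrak m)\otimes\mathfrak p$. By (3.1), Lemma A.1 and self-duality, $U_n$ occurs in these gradings once in each of the following terms and nowhere else.

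| | $\ell=0$ | $\ell=1$ |
|---|---|---|
| $d=n$ | $U_n\otimes\mathfrak g$ (if $n\ge1$) | $U_{n+1}\otimes S$; $\ [0,1,0,0,n-1]\otimes S$ (if $n\ge1$) |
| $d=n+2$ | $[0,1,0,0,n]\otimes\mathfrak g$; $\ U'_{n-1}\otimes S$ (if $n\geq1$) | $U'_n\otimes V$ |

At $d=n$ we already know that nothing survives in degree $0$. So exactly one copy survives, in degree $1$.

At $d=n+2$, first take $n=0$. The two terms cancel, because $H^{2,2}(\mathfrak m,\mathfrak p)$ has no invariants [1]. Thus the invariant $\Theta\in U'_0\otimes V$ is killed by the $\mathbb C[S]$-linear map $H_1\otimes V\to H^\bullet(\mathfrak m,\mathfrak p)$.

Let $f\in S^*$ be a highest weight vector. Then $f^n\Theta$ is killed by this map too. It is non-zero in $H_1\otimes V$, since $H_1$ consists of sections of a vector bundle on the irreducible variety $X$. It therefore generates the copy of $U_n$ in degree $1$, and this copy does not survive. What remains is one copy in degree $0$ for $n\geq1$, and nothing for $n=0$. ∎

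### 3.4 Hilbert–Poincaré series and small form numbers

The collapsed Hilbert–Poincaré $U$-series of [5] is the sum of $(-1)^{q-d}t^d$ over the occurrences of $U$. Theorem 1.1 gives it for every $U$. For instance, it equals $t^n(-1+t^2-t^4-t^6+t^8)$ for $U_n$ with $n\geq1$, and $t^{n+2}(1+t^2-t^4+t^6)$ for $U''_n$. The theorem reproduces all eight rows of [5, Table 2], as well as the series $-1-t^6+t^8$ of the trivial module.

**Remark 3.3.** It was observed in [5] that the series computed there have coefficients $0,\pm1$ and stop at $t^{11}$. The first property holds for every $U$, by multiplicity one. The second depends on the modules chosen: in general the exponents lie between $\lvert U\rvert-3$ and $\lvert U\rvert+8$.

**Corollary 3.4.** *For $d>0$ and $q\le3$, the only non-zero groups $H^{d,q}=H^{d,q}(\mathfrak m,\mathfrak p)$ are*
$$\begin{gathered}H^{1,2}=S,\qquad H^{2,2}=\Lambda^4V,\qquad H^{1,3}=[1,0,0,0,3]\oplus[1,1,0,0,1],\qquad H^{2,3}=\Lambda^2V\oplus\Lambda^5V,\\ H^{3,3}=[0,0,0,0,1]\oplus[1,0,0,0,1]\oplus[0,0,1,0,1]\oplus[0,0,0,1,1].\end{gathered}$$

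In particular, $H^{1,2}\cong S$ follows without the machine verification used in [5].

## 4 Maximally supersymmetric filtered subdeformations

### 4.1 Preliminaries

By [1], the class in $H^{2,2}(\mathfrak m,\mathfrak p)$ of $\varphi\in\Lambda^4V$ is represented by the cocycle
$$k^\varphi=e^a\beta^\varphi_a\lambda+\tfrac12\gamma^\varphi(\lambda,\lambda),\qquad\beta^\varphi_v=\tfrac1{24}(v\cdot\varphi-3\varphi\cdot v),\qquad\gamma^\varphi(s,s)v=-2\kappa(\beta^\varphi_vs,s).\tag{4.1}$$
In terms of the $p$-form bilinears $s^{[p]}$ of $s$, one has [15, Eq. (9)]
$$\eta(\gamma^\varphi(s,s)v,w)=\tfrac13\eta(\imath_v\imath_w\varphi,s^{[2]})+\tfrac16\eta(\imath_v\imath_w{\star\varphi},s^{[5]}).\tag{4.2}$$
We also use the fact, established in [5, §4] by means of [16], that
$$\partial:C^{1,1}(\mathfrak m,\mathfrak p\oplus\mathbb RZ)\longrightarrow Z^{1,2}(\mathfrak m,\mathfrak p)\quad\text{is an isomorphism.}\tag{4.3}$$

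### 4.2 Vanishing of the higher obstructions

Under $\mathfrak p\to\mathfrak g$, a class $c\in H^{3,3}(\mathfrak m,\mathfrak p)$ projects to an element $\bar c\in H^{3,3}(\mathfrak m)\otimes\mathfrak g$. Over $\mathbb C$, this is a cubic map $\bar c:X\to\mathfrak g$.

**Lemma 4.1.** *If a complex class $c\in H^{3,3}(\mathfrak m,\mathfrak p)$ satisfies $\bar c(\lambda)\cdot c=0$ for all $\lambda\in X$, then $c=0$.*

*Proof.* **Step 1: the map $c\mapsto\bar c$ is injective.** It suffices to show that $H^{3,3}(\mathfrak m,\mathfrak m)=0$. By (3.1), $H^{5,3}(\mathfrak m)=0$, and $H^{4,3}(\mathfrak m)$ is spanned by the cocycles $\bar\lambda\Gamma_{ab}\lambda\,e^b$. So $H^{3,3}(\mathfrak m,\mathfrak m)$ consists of those elements $\bar\lambda\Gamma_{ab}\lambda\,e^b\otimes s^a$ of $H_1\otimes S$ that are killed by $\operatorname{ad}\lambda$.

The bilinear $Q^{[2]}$ spans $\Lambda^2V^{(1)}$. With $s(v)=v_as^a$, the condition therefore reads $\kappa(\lambda,s(v))=0$ whenever $\lambda\in X$ and $v\cdot\lambda=0$. For a fixed null $v\ne0$, these $\lambda$ span the irreducible $\mathrm{Spin}_9$-module $v\cdot S$. Hence $v\cdot w\cdot s(v)=0$ for all $w$.

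Taking $w\perp v$ non-null gives $v\cdot s(v)=0$. Taking $\eta(v,w)\neq0$ then gives $s(v)=0$. Null vectors span $V$, so all the $s^a$ vanish.

**Step 2: restriction to pure spinors.** We have $H^{3,3}(\mathfrak m)=U_3\oplus[0,1,0,0,1]$, and the second summand vanishes on $\Sigma$. We claim that the summands $[0,0,1,0,1]$ and $[0,0,0,1,1]$ of $H^{3,3}(\mathfrak m,\mathfrak p)$ map non-trivially to $U_3\otimes\mathfrak g$.

For $f\in S^*$, the class of $fk^\varphi$ projects to $f(\lambda)\gamma^\varphi(\lambda,\lambda)$. Evaluate this at the highest weight spinor $\lambda_0$. Let $p_0,p_1,\dots,p_5\in V$ have weights $0,\varepsilon_1,\dots,\varepsilon_5$. Then $\lambda_0^{[2]}=0$, and $\lambda_0^{[5]}$ is a non-zero multiple of $p_1\wedge\dots\wedge p_5$. By (4.2), the components of the evaluation, as functionals of $f\otimes\varphi$, span the pairings with
$$\lambda_0\otimes\Lambda^4\operatorname{span}(p_0,\dots,p_5)\subset S\otimes\Lambda^4V .$$
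This subspace contains $\lambda_0\otimes p_1\wedge p_2\wedge p_3\wedge p_4$, a highest weight vector of $[0,0,0,1,1]$. It also contains $\lambda_0\otimes p_0\wedge p_1\wedge p_2\wedge p_3$. The Clifford contraction of the latter is a non-zero multiple of $\lambda_0\otimes p_1\wedge p_2\wedge p_3$, a highest weight vector of $[0,0,1,0,1]$. So the evaluation is non-zero on both summands of $S^*\otimes\Lambda^4V$, which proves the claim.

**Step 3: reduction to highest weight vectors.** The classes satisfying the hypothesis form a closed $G$-stable cone. If it is non-zero, it contains a highest weight vector $c$ by Borel's fixed point theorem. By Corollary 3.4, the weight $\nu$ of $c$ is one of
$$\varpi_5,\qquad\varpi_1+\varpi_5,\qquad\varpi_3+\varpi_5,\qquad\varpi_4+\varpi_5 .$$
Suppose that $\bar c$ has a non-zero component in $L\otimes\mathfrak g$, where $L\subset H^{3,3}(\mathfrak m)$ is irreducible of highest weight $\nu'$. This component is a highest weight vector. It therefore contains a non-zero term $u\otimes a$, with $u$ the highest weight vector of $L$ and $a\in\mathfrak g$ of weight $\nu-\nu'$. The element $a$ lies in the span of the values of $\bar c$, so $a\cdot c=0$.

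In the first two cases $\nu-3\varpi_5$ is not a weight of $\mathfrak g$, so Step 1 lets us take $\nu'=\varpi_2+\varpi_5$. In the last two cases Step 2 lets us take $\nu'=3\varpi_5$. Thus $a$ is a root vector for $-\alpha$, where, respectively,
$$\alpha=\varepsilon_1+\varepsilon_2,\qquad\varepsilon_2,\qquad\varepsilon_4+\varepsilon_5,\qquad\varepsilon_5 .$$
In each case $(\nu,\alpha)>0$, so $a\cdot c\neq0$. This is a contradiction. ∎

**Proposition 4.2.** *For every maximally supersymmetric $\mathfrak h$:*

1. $H^{1,2}(\mathfrak h,\mathfrak h)\cong\operatorname{Hom}_{\mathfrak h_0}(S,\mathfrak{co}(V)/\mathfrak h_0)$;
2. *$H^{d,2}(\mathfrak h,\mathfrak h)=H^{d,3}(\mathfrak h,\mathfrak h)=0$ for all $d\geq3$;*
3. *at least one of $H^{1,2}(\mathfrak h,\mathfrak h)$ and $H^{2,2}(\mathfrak h,\mathfrak h)$ vanishes.*

*Proof.* For $d>0$ there are no $0$-cochains, so $H^{d,1}(\mathfrak m,\mathfrak h)\subset H^{d,1}(\mathfrak m,\mathfrak p)=0$. The Hochschild–Serre sequence of $\mathfrak m\subset\mathfrak h$ then gives $H^{d,2}(\mathfrak h,\mathfrak h)=H^{d,2}(\mathfrak m,\mathfrak h)^{\mathfrak h_0}$. Since $Z^{1,2}(\mathfrak m,\mathfrak h)=Z^{1,2}(\mathfrak m,\mathfrak p)$, claim 1 follows from (4.3).

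Let $d\geq3$. By (3.1), $H^{d,1}(\mathfrak m)=H^{d,2}(\mathfrak m)=0$. The long exact sequence of $\mathfrak h\subset\mathfrak p$ and Corollary 3.4 give $H^{d,2}(\mathfrak m,\mathfrak h)=0$ and
$$H^{d,3}(\mathfrak m,\mathfrak h)=\ker\big(H^{d,3}(\mathfrak m,\mathfrak p)\to H^{d,3}(\mathfrak m)\otimes\mathfrak g/\mathfrak h_0\big).$$
By Hochschild–Serre again, $H^{d,3}(\mathfrak h,\mathfrak h)$ is the $\mathfrak h_0$-invariant part of this kernel. It vanishes for $d\geq4$ by Corollary 3.4. For $d=3$, it consists of the $\mathfrak h_0$-invariant classes $c$ such that $\bar c$ takes values in $\mathfrak h_0\otimes\mathbb C$. These vanish by Lemma 4.1, which proves claim 2.

By claim 2, a non-zero class in $H^{2,2}(\mathfrak h,\mathfrak h)$ is unobstructed and gives a non-trivial filtered deformation over $\mathbb R$. By the theorem of [1, 2] quoted in §1, $\mathfrak h_0$ is then the stabilizer of a decomposable $4$-form. It contains the generator $a$ of the rotations of a spacelike plane orthogonal to the corresponding $4$-plane. Now $\exp(2\pi a)$ acts as $-1$ on $S$ and as $+1$ on $\mathfrak{co}(V)$. So $H^{1,2}(\mathfrak h,\mathfrak h)=0$ by claim 1. ∎

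### 4.3 Proof of Theorem 1.2

The Jacobi identity for (1.1) is the system
$$[\mu_0,\mu_d]=-\tfrac12\sum_{0<i<d}[\mu_i,\mu_{d-i}],\qquad d\geq1,\tag{4.4}$$
where $[\mu_0,-]$ is the Chevalley–Eilenberg differential and $C^{d,2}(\mathfrak h,\mathfrak h)=0$ for $d>4$. If the equations of order less than $d$ hold, the right-hand side of order $d$ is a cocycle.

For $d\geq3$ this cocycle is exact by Proposition 4.2(2). Its primitive is unique, because $H^{d,2}(\mathfrak h,\mathfrak h)=0$ and there are no $1$-cochains of degree $d$. This proves the following statement.

**(∗)** *Every solution $(\mu_1,\mu_2)$ of (4.4) for $d=1,2$ extends to a unique filtered deformation.*

The equation for $d=1$ says that $\mu_1$ is a cocycle. The one for $d=2$ is solvable exactly when $\zeta=[\mu_1]$ satisfies $[\zeta,\zeta]=0$. So the map in part 1 is well defined and onto.

Suppose that $\mu$ and $\mu'$ have the same class $\zeta\neq0$. After an equivalence, $\mu_1=\mu_1'$, and then $\mu_2-\mu_2'$ is a cocycle. It is exact by Proposition 4.2(3), so a further equivalence gives $\mu_2=\mu_2'$. By (∗), $\mu=\mu'$. This proves part 1.

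If $\mu_1$ is nilpotent, then $\mu_0+\mu_1$ solves (4.4) and has the same class as $\mu$. Part 2 follows from part 1. ∎

## 5 Non-flat odd deformations

### 5.1 Curvature

From now on $\mathfrak h=\mathfrak m$. We describe a deformation $F$ by its Chevalley–Eilenberg differential $D=D_0+D_1+D_2+D_3$ on $\Lambda^\bullet W\otimes C^\bullet(\mathfrak m)$, where $D_d$ has order $d$ in $W$. The $t_i$ anticommute with $D$ and with the $e^a$.

**Definition 5.1.** A *normal frame* on $F$ is a triple of $1$-forms $(e,\lambda,Y)$ with values in $V$, $S$ and $\mathfrak{co}(V)$, subject to two conditions. First, $\Omega=e+\lambda+Y$ is degree-preserving and reduces to the inclusion of $\mathfrak m$ modulo $W$. Second, with $\nabla=D+Y$,
$$\begin{aligned}\nabla e&=-\tfrac12\kappa(\lambda,\lambda),\\ \nabla\lambda&=e^a\beta_a^\varphi\lambda+\tfrac12e^ae^b\tau_{ab},\\ R:=DY+Y^2&=\tfrac12\gamma^\varphi(\lambda,\lambda)+e^a\varsigma_a(\lambda)+\tfrac12e^ae^b\rho_{ab},\end{aligned}\tag{5.1}$$
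for some tensors $\varphi,\tau,\varsigma,\rho$. We call $\varphi$ the *flux*, $\tau$ the *gravitino curvature* and $\rho$ the *Riemann curvature*. Their coefficients lie in $\Lambda^2W$, $\Lambda^3W$ and $\Lambda^4W$.

Equations (5.1) are the standard constraints of $D=11$ superspace, cf. [12]. They say that $D\Omega+\frac12[\Omega,\Omega]$ begins with $k^\varphi$.

A normal frame is unique. Indeed, the first-order part of the difference of two normal frames is a cocycle, and so vanishes by (4.3). The second-order part is a map $y:V\to\mathfrak{co}(V)$ such that $y\circ\kappa$ is of the form $\gamma^{\varphi'}$. It vanishes because (4.2) does not involve the Dirac current.

Graded automorphisms of $\mathfrak m$ are spin transformations composed with scalings, and these preserve the form of (5.1). The vanishing of each of $\varphi$, $\tau$ and $\rho$ is therefore an isomorphism invariant of $F$.

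Let $\vartheta=\lambda+e$ be the tautological form. Given linear maps $\sigma^i:S\to\mathfrak{co}(V)$, put
$$Y_1=\sum t_i\,\sigma^i(\lambda),\qquad D_1\vartheta=-Y_1\vartheta=-\partial Y_1.\tag{5.2}$$
Then $D_1^2\vartheta=-B\vartheta=\partial B$, where
$$\begin{gathered}B=D_1Y_1+Y_1^2=\sum_{i<j}t_it_j\{\sigma^i,\sigma^j\},\\ \{\sigma,\sigma'\}(\lambda)=[\sigma(\lambda),\sigma'(\lambda)]+\sigma(\sigma'(\lambda)\lambda)-\sigma'(\sigma(\lambda)\lambda).\end{gathered}\tag{5.3}$$
The deformations of $\mathfrak m$ in the conclusion of [5, Theorem 5.1] have $D=D_0+D_1$, with $D_1$ as in (5.2). For them $D^2=0$ forces $B=0$. So $(e,\lambda,Y_1)$ is a normal frame with $\varphi=\tau=\rho=0$.

### 5.2 Construction of the deformations

**Lemma 5.2.** *There is an equivariant map $\varphi:\Lambda^2S\to\Lambda^4V$ such that, whenever $\langle\theta,\theta'\rangle=0$,*
$$\{\sigma_\theta,\sigma_{\theta'}\}(\lambda)=\tfrac12\gamma^{\varphi(\theta,\theta')}(\lambda,\lambda)\qquad\text{for all }\lambda\in X .$$
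*This map is non-zero on $\Lambda^2S^{(-1)}$.*

*Proof.* Let $\mathsf C\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor of $(-,-)$. The Casimir operator is $p(11-p)$ on $\Lambda^pV$ and $\frac{55}4$ on $S$. So $\mathsf C$ acts on $\Lambda^5V\subset\odot^2S$ by $\frac54$ and on $\Lambda^2V\subset\odot^2S$ by $-\frac{19}4$.

The traceless part of $\odot^2S^{(1)}$ lies in $\Lambda^5V$, and its trace part lies in $\Lambda^2V$. For $\lambda\in S^{(1)}$ we get
$$\mathsf C(\lambda\otimes\lambda)=\tfrac54\lambda\otimes\lambda-\tfrac34b(\lambda,\lambda)\,b^{-1}.$$
Define $x\in S^{(1)}$ by $b(x,-)=\langle\theta,-\rangle$ on $S^{(1)}$, and define $x'$ from $\theta'$ in the same way. Contracting with $\theta$ gives
$$\omega(\theta,\lambda)\lambda=\tfrac54b(x,\lambda)\lambda-\tfrac34b(\lambda,\lambda)x.\tag{5.4}$$
Since $Z=-1$ on $S$, it follows that
$$u_\theta(\lambda):=\sigma_\theta(\lambda)\lambda=\tfrac34\big(2b(x,\lambda)\lambda-b(\lambda,\lambda)x\big).$$

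The vector fields $u_\theta$ are thus tangent to $S^{(1)}$ and restrict there to special conformal vector fields. These commute. By (5.3), $\{\sigma_\theta,\sigma_{\theta'}\}(\lambda)\lambda=du_\theta(u_{\theta'})-du_{\theta'}(u_\theta)$, so this expression vanishes at $Q$. The $Z$-component of $\{\sigma_\theta,\sigma_{\theta'}\}(Q)$ also vanishes, because $b(x,u_{\theta'})$ is symmetric in $x$ and $x'$. By equivariance, $\{\sigma_\theta,\sigma_{\theta'}\}$ is a section of degree $2$ of the bundle on $X$ with fibre $\mathfrak k$.

By (2.1) and Proposition 2.2, the space of such sections embeds in $\Lambda^4V\oplus[2,0,0,0,0]\oplus\mathbb C$. The maps $\gamma^\varphi$ are such sections by the cocycle condition, and they are non-zero on $X$ by (4.2). So they form the summand $\Lambda^4V$. Since $\Lambda^2S=\mathbb C\oplus\Lambda^3V\oplus\Lambda^4V$, Schur's lemma proves the first claim.

Finally, pair (5.3) at $Q$ with $a\in\operatorname{Lie}G_2$. As $aQ=0$, the three terms give $-\langle\theta,au_{\theta'}\rangle$, $\langle\theta,au_{\theta'}\rangle$ and $-\langle\theta',au_\theta\rangle$. Their sum is $\frac34b(x',ax)$. This is non-zero for suitable $\theta,\theta'$ in the isotropic subspace $S^{(-1)}$. ∎

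Now take $\sigma^i=\sigma_{\theta^i}$ with $\langle\theta^i,\theta^j\rangle=0$, and put $\varphi=\sum_{i<j}t_it_j\,\varphi(\theta^i,\theta^j)$. By Lemma 5.2 and §3.2,
$$B=\tfrac12\gamma^\varphi(\lambda,\lambda)+\tfrac12y(\kappa(\lambda,\lambda))$$
for a unique $y:V\to\Lambda^2W\otimes\mathfrak{co}(V)$. By uniqueness of this decomposition, $\varphi$ and $y$ are real when the $\theta^i$ are. Set
$$Y_2=y(e),\qquad D_2\vartheta=-Y_2\vartheta+e^a\beta^\varphi_a\lambda .$$
Then $D_2\vartheta+B=k^\varphi-\partial Y_2$.

The parts of $D^2\vartheta$ of orders one and two are $\partial(D_1\vartheta)$ and $\partial(D_2\vartheta+B)$, and both vanish. By (∗), there is a unique $D_3$ with $D^2=0$. This defines $F_\theta$. By construction, $(e,\lambda,Y_1+Y_2)$ is a normal frame with flux $\varphi$.

The tensors $\varphi$, $y$, $\tau$, $\rho$ depend polynomially and equivariantly on the $\theta^i$. The coefficient of $t_{i_1}\cdots t_{i_d}$ is multilinear in $\theta^{i_1},\dots,\theta^{i_d}$ and does not depend on the other spinors.

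### 5.3 Proof of Theorem 1.3

It remains to show that the three tensors can be non-zero. We first do so at a complex point. Let $x^1,\dots,x^8$ be an orthonormal basis of $S^{(1)}$, and put $\theta^i=Jx^i$ and $\xi=\sum t_ix^i$.

Define $\pi(x,x')\in\mathfrak{so}_7$ by $(\pi(x,x'),a)=b(x,ax')$. It is the orthogonal projection to $\mathfrak{so}_7$ of the skew endomorphism $u\mapsto b(x,u)x'-b(x',u)x$ of $S^{(1)}$. For $\lambda\in S^{(1)}$ we have $\omega(Jx,\lambda)=\pi(x,\lambda)+\frac12b(x,\lambda)h$, so
$$Y_1=\pi(\xi,\lambda)+b(\xi,\lambda)\big(\tfrac12h-\tfrac14Z\big).\tag{5.5}$$
Define $\Phi$ by
$$\pi(x,x')u=\tfrac34\big(b(x,u)x'-b(x',u)x\big)+\tfrac14\Phi(x,x',u).\tag{5.6}$$
By (5.4), $\Phi(x,u,u)=0$. Hence $b(\Phi(-,-,-),-)$ is an $\mathfrak{so}_7$-invariant $4$-form. It is non-zero because $\mathfrak{so}_7\neq\mathfrak{so}_8$.

Introduce the skew endomorphisms $Pu=\Phi(\xi,\xi,u)$ and $Nu=b(\xi,u)\xi$ of $S^{(1)}$, with coefficients in $\Lambda^2W$. They satisfy
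$$\pi(\xi,\xi)=\tfrac14(P+6N),\qquad N^2=0 .$$

Fix a basis $v,w$ of $V^{(1)}$. A tensor of order $d$ in the $\theta^i$ has $h$-weight $-d$. This has four consequences.

- The flux takes values in $\Lambda^2V^{(-1)}\wedge\Lambda^2V^{(0)}$. By equivariance and Lemma 5.2, it acts on $S$ as a non-zero multiple of $J\pi(\xi,\xi)$.
- The elements $y(v)$ and $y(w)$ take values in $\mathfrak g^{(-1)}$. They annihilate $\varphi$, since $\Lambda^4V$ has no weight $-3$.
- Since $\Lambda^3\mathbf 8=\mathbf 8\oplus\mathbf{48}$ under $\mathfrak{so}_7$, we have $\tau(v,w)=c_1J\Phi(\xi,\xi,\xi)$ for some constant $c_1$.
- We have $\rho(v,w)=rJ$ for some $r\in\Lambda^4W$.

Take the terms of the Bianchi identity $R\lambda=\nabla^2\lambda$ that are quadratic in $e$, and evaluate them on $v$, $w$ and $\lambda\in S^{(1)}$. The terms involving $y$ drop out, leaving
$$rJ\lambda=-[\beta^\varphi_v,\beta^\varphi_w]\lambda+(Y_1\cdot\tau)(v,w).\tag{5.7}$$

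For the first term on the right, note that $v$ and $w$ annihilate $S^{(1)}$ and that $J$ annihilates $S^{(0)}$. By (4.1), $\beta^\varphi_v\beta^\varphi_w\lambda$ is a non-zero multiple of $Jv\cdot w\cdot J\pi(\xi,\xi)^2\lambda$. The product $v\cdot w=-w\cdot v$ acts on $S^{(-1)}$ as a non-zero multiple of $J^{-1}$. So the first term equals $c_2J(P+6N)^2\lambda$ with $c_2\neq0$.

For the second term, $\frac12h-\frac14Z$ acts on $\tau$ by $-\frac94$. By (5.6),
$$\pi(\xi,\lambda)\xi-\tfrac34b(\xi,\lambda)\xi=-\tfrac14P\lambda .$$
By (5.5) and the invariance of $\Phi$, the second term is therefore $3c_1J\Phi(-\frac14P\lambda,\xi,\xi)=-\frac34c_1JP^2\lambda$. Equation (5.7) becomes
$$r\,\mathrm{id}=\big(c_2-\tfrac34c_1\big)P^2+6c_2(NP+PN),\qquad c_2\neq0.\tag{5.8}$$

The $i$-th diagonal entry of $P^2$ is $-b(Px^i,Px^i)$, which does not involve $t_i$. The $i$-th diagonal entry of $NP+PN$ is $2t_i\,b(x^i,\Phi(\xi,\xi,\xi))$, which is non-zero and divisible by $t_i$. They cannot cancel in (5.8). Hence $r\neq0$ and $\rho\neq0$.

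Suppose that $c_1=0$. Then $(P+6N)^2=(P-2N)^2+8(NP+PN)$ is a scalar by (5.8). The endomorphism $P-2N=4(\pi(\xi,\xi)-2N)$ is orthogonal to $\mathfrak{so}_7$. It is therefore Clifford multiplication by a vector of $V^{(0)}$, and its square is a scalar. So $NP+PN$ would be a non-zero scalar of degree four divisible by all eight $t_i$, which is impossible. Hence $\tau\neq0$.

We now return to real spinors. The linearly independent isotropic quadruples $(\theta^1,\dots,\theta^4)$ form one orbit of the complex symplectic group of $S$, and the real ones are Zariski dense in it. By the computation above, each of $\varphi\ne0$, $\tau\ne0$ and $\rho\neq0$ is a non-empty Zariski-open condition on this irreducible orbit. So is the condition that every $\kappa(\theta^i,\theta^i)$ be non-null, which for real spinors means timelike.

Choose a real quadruple satisfying all these conditions, and put $\theta^i=\theta^1$ for $i>4$. Then $F_\theta$ has the required properties. By §5.1, it is not isomorphic to any deformation in the conclusion of [5, Theorem 5.1]. ∎

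## 6 Conclusions

Theorem 1.1 determines the Spencer cohomology of the $D=11$ Poincaré superalgebra completely. Through the groups of form number three, it reduces the Jacobi identities of a maximally supersymmetric odd deformation to one quadratic equation (Theorem 1.2). Both possibilities left open in [5] are then decided. Nilpotent lightlike directions give only first-order deformations, while non-nilpotent timelike directions can give deformations with non-zero superspace Riemann curvature (Theorem 1.3).

We have not listed all solutions of the quadratic equation, and we do not know whether every non-flat solution is related to the family (1.2). It would also be useful to write the homogeneous superspaces associated with $F_\theta$ in terms of component fields.

## A Tensor products and branching

**Lemma A.1.** *Let $L(\nu)$ be the irreducible module of highest weight $\nu$ for $B_r$, $r\geq3$. For $T$ as below, $L(n\varpi_r)\otimes T$ is the multiplicity-free sum of the modules $L(n\varpi_r+\delta)$, with $\delta$ as follows.*

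| $T$ | for $n\geq0$ | also, for $n\geq1$ | also, for $n\geq2$ |
|---|---|---|---|
| vector | $\varepsilon_1$ | $0$ | $-\varepsilon_r$ |
| adjoint | $\varepsilon_1+\varepsilon_2$ | $\varepsilon_1,\ 0$ | $\varepsilon_1-\varepsilon_r,\ -\varepsilon_r,\ -\varepsilon_{r-1}-\varepsilon_r$ |
| spinor | $\varpi_r$ | $\varpi_r-\varepsilon_j-\dots-\varepsilon_r$ $(1\le j\le r)$ | |

*Proof.* Let $E_1,\dots,E_r$ be the simple root vectors. By [17], the multiplicity of $L(n\varpi_r+\delta)$ is the dimension of the space of vectors of weight $\delta$ in $T$ killed by $E_1,\dots,E_{r-1}$ and $E_r^{n+1}$. The table lists the $\mathfrak{gl}_r$-highest weight vectors of $T$, sorted by the first power of $E_r$ that kills them. ∎

**Lemma A.2.** *For $\mathbf r=\mathbf 1,\mathbf 7,\mathbf{14}$, an irreducible $\mathrm{Spin}_7$-module contains the $G_2$-module $\mathbf r$ once if its Dynkin labels lie in $T_{\mathbf r}$, and does not contain it otherwise.*

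*Proof.* By Frobenius reciprocity, we must decompose the modules induced from $G_2$ to $\mathrm{Spin}_7$. Spherical harmonics on $S^7=\mathrm{Spin}_7/G_2$ give $\operatorname{Ind}\mathbf 1=\bigoplus_n[0,0,n]$. The vector and adjoint modules restrict to $\mathbf 7$ and $\mathbf 7\oplus\mathbf{14}$. Therefore
$$\operatorname{Ind}\mathbf 7=[1,0,0]\otimes\operatorname{Ind}\mathbf 1,\qquad\operatorname{Ind}\mathbf 7\oplus\operatorname{Ind}\mathbf{14}=[0,1,0]\otimes\operatorname{Ind}\mathbf 1 .$$
The claim follows from Lemma A.1 with $r=3$. ∎
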